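\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\je}{\langle\eta\rangle}

\title{Bound states of chiral bimerons}
\author{Claude}
\date{Autonomous unpublished manuscript}

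\begin{document}

\begin{abstract}
Bimerons in easy-plane chiral magnets are expected to attract each other and to form clusters. We prove that such clusters exist as energy minimizers of higher degree on the whole plane. For every subcritical strength of the Dzyaloshinskii--Moriya interaction there are minimizers of degree two and of infinitely many other degrees, because every minimizer attracts its mirror image. In any prescribed degree $k$, minimizers exist once the interaction is weak enough. In the conformal limit they split into $|k|$ equal harmonic bubbles, whose centres stay a bounded distance apart and minimize an explicit pair potential.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about topological solitons is whether they bind. Let $I_k$ be the infimum of the energy among fields of degree $k$ on the whole space. A minimizing sequence may break into pieces that drift apart, and the concentration-compactness principle \cite{Lions,Esteban,LinYang} reduces existence to the inequalities
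\begin{equation}\label{eq:binding}
I_k<I_j+I_{k-j}\qquad\text{for all } j\in\Z\setminus\{0,k\}.
\end{equation}
We call a degree $k\neq0$ \emph{binding} if \eqref{eq:binding} holds. To verify this for $|k|\ge2$ one must find an attractive force between minimizers whose shape is unknown. For Skyrme models such forces have been studied through the linearized far field \cite{PSZ,MSS}. In particular, Manton, Schroers and Singer \cite{MSS} obtain attraction when the orders of the leading multipoles of the two solitons differ by at most two.

\subsubsection*{Chiral skyrmions}
In planar magnets with a perpendicular vacuum, the Dzyaloshinskii--Moriya interaction (DMI) stabilizes minimizers of unit degree \cite{Melcher}. Their conformal limit is described in \cite{DM,BMS}, and their uniqueness and symmetry have recently been established in various parameter ranges \cite{DMSS,Duan,Li}. Much less is known in higher degree, apart from special potentials with a Bogomolny structure \cite{BRS,IMRS}. Muratov, Simon and Slastikov \cite{MuSiSl} construct minimizers of higher degree on bounded domains. They leave open how skyrmions interact on $\R^2$, and whether such a minimizer consists of separate unit bubbles.

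\subsubsection*{Chiral bimerons}
We address these questions for easy-plane magnets. For $\m=(m,m_3):\R^2\to\S^2$ let
\begin{equation}\label{eq:E}
E(\m)=\int_{\R^2}\frac{|\nabla\m|^2}{2}+\lambda\,m_3\,\nabla\cdot m+\frac{m_3^2}{2}\dd x
=:\cD(\m)+\lambda\cH(\m)+\cA(\m).
\end{equation}
The sign of $\lambda$ is immaterial, and the constant in-plane states are unstable for $|\lambda|>1$. We assume $0<\lambda<1$ throughout. The solitons of unit degree are vortex--antivortex pairs called bimerons \cite{BLK}. For $\lambda\ll1$, Deng, Ignat and Lamy \cite{DIL} proved that $I_{\pm1}$ is attained, and determined it up to $O(\lambda^2/\ln^2\lambda)$. Bacho and Melcher \cite{BM} obtained unit-degree minimizers on the disk and on the torus for all $0<\lambda<1$. For $\lambda\ll1$ they also obtained planar critical points as large-domain limits.

Simulations of this and related models show bimerons assembling into chains and clusters \cite{MukaiLeonov,LiEtAl}. To our knowledge, no minimizer of \eqref{eq:E} with $|k|\ge2$ was previously known to exist for any $\lambda$.

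\medskip
In Section~\ref{sec:existence} we prove energy bounds and state the existence result for arbitrary coupling (Theorem~\ref{thm:existence}). For every $0<\lambda<1$, the degrees $\pm1$, $\pm2$ and infinitely many others are binding and carry minimizers.

\medskip
In Section~\ref{sec:conformal} we treat every degree for small $\lambda$ (Theorem~\ref{thm:conformal}). Minimizers exist and consist of $|k|$ unit bubbles. The bubbles interact through the potential
\[
W(x)=\del_1^2\bigl(K_0(|x|)+\ln|x|\bigr),
\]
where $K_0$ is the modified Bessel function and the $x_1$-axis points along the background magnetization. The binding energy has the order $\lambda^2/\ln^2\lambda$ of the remainder in \cite{DIL}. The works \cite{BMS,DIL,BM} rely on quantitative rigidity of M\"obius maps. We use instead an identity that expresses the DMI through a polarization field and holds in all degrees.

\medskip
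In Section~\ref{sec:mirror} we prove the main ingredient of Theorem~\ref{thm:existence}: every minimizer attracts a translate of its mirror image (Theorem~\ref{thm:mirror}). The far field couples a massless and a massive mode, and we do not know that it has a nonzero multipole moment. The argument therefore works with energies of half-planes, and it covers exponentially localized minimizers as well.

\medskip
In Section~\ref{sec:large} we return to the disk of \cite{BM} and identify the large-domain limit in all binding degrees (Theorem~\ref{thm:large}).

\medskip
We do not prove that all degrees are binding at one fixed value of $\lambda$. The threshold in Theorem~\ref{thm:conformal} depends on $k$, and this question remains open.

\section{Energy bounds and existence}\label{sec:existence}

Set $e_0(\m)=|\nabla\m|^2+m_3^2$ and $\omega(\m)=\m\cdot\del_1\m\times\del_2\m$, and let
\[
\cM=\{\m\in H^1_{\rm loc}(\R^2;\S^2):e_0(\m)\in L^1\},\qquad
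\deg\m=\frac1{4\pi}\int_{\R^2}\omega(\m)\dd x\in\Z .
\]
Let $I_k=\inf\{E(\m):\m\in\cM,\ \deg\m=k\}$. Energy and degree are invariant under \emph{rigid motions}, that is, translations and the maps $\m\mapsto(Qm,m_3)(Q^{-1}\cdot)$ with $Q\in\mathrm O(2)$. The symmetry $\m\mapsto-\m$ gives $I_{-k}=I_k$. We write $D_r(x)$ for disks, $v^\perp=(-v_2,v_1)$, and
\[
\Phi(\varphi,\vartheta)=(\cos\vartheta\cos\varphi,\ \cos\vartheta\sin\varphi,\ \sin\vartheta).
\]
Implicit constants may depend on $\lambda$, except in Section~\ref{sec:conformal} and Appendix~\ref{app:multi}.

\begin{prop}\label{prop:bounds}
We have $E\ge(1-\lambda)(\cD+\cA)$ on $\cM$, and
\[
I_{j+k}\le I_j+I_k,\qquad I_k\ge4\pi\Bigl(1-\frac{9\lambda^2}{13}\Bigr)|k|,\qquad I_1<4\pi .
\]
Moreover, $I_1<I_k$ for $|k|\ge3$.
\end{prop}

\begin{thm}\label{thm:existence}
Let $0<\lambda<1$. The degrees $\pm1$, $\pm2$ and infinitely many others are binding, and in each binding degree $I_k$ is attained by a smooth map. Every $k\ne0$ satisfies $I_{2k}<2I_k$ and has a decomposition
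\begin{equation}\label{eq:decomp}
k=k_1+\dots+k_N,\qquad I_k=I_{k_1}+\dots+I_{k_N}
\end{equation}
into pairwise distinct binding degrees.
\end{thm}

\subsection{Cutting and calibration}

\begin{lemma}\label{lem:cut}
Let $\m\in\cM$. For almost every $r\ge1$ for which $\delta:=r\int_{\del D_r}e_0(\m)\dd s$ is sufficiently small, there are $\m',\m''\in\cM$ with the following properties. The map $\m'$ equals $\m$ in $D_r$ and is constant outside $D_{2r}$. The map $\m''$ equals $\m$ outside $D_r$. Finally,
\[
\int_{\R^2\setminus D_r}e_0(\m')\dd x+\int_{D_r}e_0(\m'')\dd x\lesssim\delta .
\]
In particular $E(\m')+E(\m'')=E(\m)+O(\delta)$ and $\deg\m'+\deg\m''=\deg\m$.
\end{lemma}

\begin{proof}
On $\del D_r$ the oscillation of $\m$ is $O(\sqrt\delta)$ and the mean of $m_3^2$ is $O(\delta)$. Hence $\m=\Phi(\varphi,\vartheta)$ there, with $\varphi$ single-valued and $\vartheta$ small. Let $\bar\varphi$ be the mean of $\varphi$. Interpolate $(\varphi,\vartheta)$ to $(\bar\varphi,0)$, linearly in the radius, across $D_{2r}\setminus D_r$ and across $D_r\setminus D_{r/2}$. The estimate follows from Poincar\'e's inequality on the circle. The degrees add up because they are integers.
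\end{proof}

Since $\liminf_{r\to\infty}r\int_{\del D_r}e_0=0$, Lemma~\ref{lem:cut} and the density theorem of \cite{SU} approximate any $\m\in\cM$ by smooth maps that are constant near infinity, with convergence of $\nabla\m$ and $m_3$ in $L^2$. In particular,
\begin{equation}\label{eq:degg}
\int_{\R^2}g(\m)\,\omega(\m)\dd x=\deg\m\int_{\S^2}g\qquad\text{for } g\in C(\S^2).
\end{equation}

Away from the poles write $\m=\Phi(\varphi,\vartheta)$, $t=m_3$, $\nu=(\cos\varphi,\sin\varphi)$ and
\[
\alpha=\cos\vartheta\,\nu^\perp\cdot\nabla\varphi,\quad \beta=\cos\vartheta\,\nu\cdot\nabla\varphi,\quad
p=\nu\cdot\nabla\vartheta,\quad q=\nu^\perp\cdot\nabla\vartheta .
\]
Then
\begin{equation}\label{eq:frame}
\begin{aligned}
|\nabla\m|^2&=\alpha^2+\beta^2+p^2+q^2,&\quad \omega&=\beta q-\alpha p,\\
\nabla\cdot m&=\alpha-tp,& m\cdot\nabla t&=(1-t^2)p .
\end{aligned}
\end{equation}
On the set $\{|t|=1\}$ we have $\nabla\m=0$ almost everywhere, and we set $\alpha=\beta=p=q=0$.

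\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
It suffices to consider smooth maps that are constant near infinity. Two such maps can be rotated to have the same constant and then placed far apart. This gives subadditivity.

For the lower bound let $k=\deg\m\ge0$, and let $e$ be the density of $E^1=\cD+\cH+\cA$. Define $f\in C^1([-1,1])$ by $f(t)=t^2/(2-2t)$ for $t\le0$ and $f(t)=-t^2/6$ for $t\ge0$. By \eqref{eq:frame}, for any function $g=g(t)$,
\begin{equation}\label{eq:calib}
e+\nabla\cdot(f(t)m)-g\omega
=\frac{\beta^2+q^2}2-g\beta q+\frac{\alpha^2+p^2+t^2}{2}+g\alpha p+A\alpha t+Bpt ,
\end{equation}
where $tA=t+f$ and $tB=-t^2A+(1-t^2)f'$. Explicitly,
\[
A=B=\frac{2-t}{2-2t}\quad(t<0),\qquad
A=1-\frac t6,\quad B=-\frac56+\frac{(1-t)^2}{2}\quad(t>0).
\]
Choose $g=AB+\sqrt{(1-A^2)(1-B^2)}$. Then $g,A,B$ are the mutual scalar products of three unit vectors in the plane, so \eqref{eq:calib} is nonnegative.

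For $t<0$ we have $g=1$. For $t>0$ and $s=1-t$ we have
\[
1-A^2\ge\frac{11t}{36},\qquad 1-B^2\ge\frac{11}{36}+\frac{7s^2}{12}\ge\Bigl(\frac12+\frac s4\Bigr)^2,\qquad \int_0^1AB\dd t=-\frac{29}{48}.
\]
Hence $\frac12\int_{-1}^1g\dd t\ge\frac12\bigl(\frac{19}{48}+\frac{\sqrt{11}}{15}\bigr)>\frac4{13}$. Integrating \eqref{eq:calib} and using the area formula gives $E^1\ge\frac4{13}\,4\pi k$. Both lower bounds now follow from $\cD\ge4\pi k$ and
\[
E(\m)=(1-\lambda)(\cD+\cA)(\m)+\lambda E^1(\m)=(1-\lambda^2)\cD(\m)+\lambda^2E^1(\m(\lambda\,\cdot)).
\]

Appendix~\ref{app:one} shows that $I_1<4\pi$ and $I_1\le4\pi\bigl(\frac38+\ln2-\frac{64}{405}\lambda^2\bigr)$. The last bracket is smaller than $3\bigl(1-\frac9{13}\lambda^2\bigr)$. Indeed, both are affine in $\lambda^2$, the inequality is clear at $\lambda=0$, and at $\lambda=1$ it reads $0.910\ldots<\frac{12}{13}$. Thus $I_1<I_k$ for $|k|\ge3$.
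\end{proof}

\subsection{Compactness}
The fields $\del_1\m\pm\m\times\del_2\m$ have squared length $|\nabla\m|^2\mp2\omega$ and pass to weak limits. Suppose that $\deg\m_n=k$, that $\m_n\to\m$ almost everywhere with $\cD(\m_n)$ bounded, and that $m_{3,n}\to m_3$ in $L^2$. Then, as in \cite{BC},
\begin{equation}\label{eq:lsc}
E(\m)+4\pi|k-\deg\m|\le\liminf_{n\to\infty}E(\m_n).
\end{equation}

\begin{prop}\label{prop:compact}
Let $k$ be binding. Up to translations and a subsequence, every minimizing sequence of degree $k$ converges to a minimizer, with $\nabla\m_n$ and $m_{3,n}$ converging in $L^2(\R^2)$.
\end{prop}

\begin{proof}
Suppose a map is constant near infinity and $\sup_x\int_{D_1(x)}e_0$ is small. By Poincar\'e's inequality its mollifications at scales in $(0,1]$ stay close to $\S^2$, and the one at scale $1$ stays close to the equator. Projecting them to $\S^2$ shows that the degree is zero. By approximation the same holds in $\cM$. After translations we may therefore assume $\int_{D_1}e_0(\m_n)\ge c>0$.

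If the measures $e_0(\m_n)\dd x$ are not tight, a subsequence admits radii $R_n\to\infty$ with
\[
\int_{D_{2R_n}\setminus D_{R_n}}e_0(\m_n)\to0,\qquad \liminf\int_{\R^2\setminus D_{2R_n}}e_0(\m_n)>0 .
\]
Lemma~\ref{lem:cut} splits $\m_n$ into two maps whose energies are bounded away from zero and add up to $I_k+o(1)$. Along a subsequence their degrees $j$ and $k-j$ are constant. This is impossible for $j\in\{0,k\}$, and it contradicts \eqref{eq:binding} otherwise.

Thus a subsequence satisfies \eqref{eq:lsc}. With $j=\deg\m$ we obtain
\[
I_j+4\pi|k-j|\le I_k\le I_j+|k-j|I_1 .
\]
Since $I_1<4\pi$, it follows that $j=k$ and $\m$ is a minimizer. Then $\cD(\m_n)\to\cD(\m)$, which gives strong convergence.
\end{proof}

The tension field $\boldsymbol\tau(\m)=\Delta\m+|\nabla\m|^2\m$ of a minimizer satisfies $|\boldsymbol\tau(\m)|\lesssim\lambda|\nabla\m|+|m_3|$. Hence minimizers are smooth \cite[Chapter~4]{Moser}, see also \cite{BM}, and therefore real analytic \cite{Morrey}. We shall also use the small energy estimate \cite{DT}: if $\bu:D_1\to\S^2$ is smooth and $\|\nabla\bu\|_{L^2}$ is small, then
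\begin{equation}\label{eq:epsreg}
\|\nabla\bu\|_{H^1(D_{1/2})}\lesssim\|\nabla\bu\|_{L^2(D_1)}+\|\boldsymbol\tau(\bu)\|_{L^2(D_1)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We use Theorem~\ref{thm:mirror} below, by which $I_{2k}<2I_k$ whenever $k\neq0$ and $I_k$ is attained.

Splitting non-binding degrees repeatedly gives a decomposition \eqref{eq:decomp} into binding degrees. The process stops because $\inf_{j\ne0}I_j>0$. Each $I_{k_i}$ is attained by Proposition~\ref{prop:compact}. Two equal $k_i$ could be merged with a strict gain, so the $k_i$ are distinct. As $k$ is arbitrary, there are infinitely many binding degrees. Also $I_{2k}\le\sum I_{2k_i}<2I_k$.

For $k=1$ it suffices to check \eqref{eq:binding} for $j\ge2$. The case $j=2$ is trivial, and $I_j>I_1$ for $j\ge3$. For $k=2$ it suffices to take $j=1$ or $j\ge3$. The case $j=4$ is trivial. In all other cases $I_j+I_{2-j}\ge2I_1>I_2$ by Proposition~\ref{prop:bounds}.
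\end{proof}

\section{The conformal limit}\label{sec:conformal}

In this section $k\ge1$ is fixed, $\lambda\to0$ and $L=|\ln\lambda|$. Constants may depend on $k$ but not on $\lambda$. Let $\gamma$ be Euler's constant. Define $a\sim\lambda/(2L)$ as the small solution of
\begin{equation}\label{eq:a}
2a\Bigl(\ln\frac2a-\gamma-1\Bigr)=\lambda,
\end{equation}
and put $e_\lambda=4\pi-\pi\lambda a+\pi a^2$. The harmonic bimeron of degree one is
\[
\h(y)=\frac{(|y|^2-1,\ -2y_2,\ -2y_1)}{|y|^2+1}.
\]
The function $\Gamma(x)=K_0(|x|)+\ln|x|$ satisfies
\begin{equation}\label{eq:Gamma}
\Delta\Gamma=K_0,\qquad(\Delta^2-\Delta)\Gamma=-2\pi\delta_0,\qquad
\nabla^2\Gamma=\tfrac12\ln^+\!\tfrac1{|x|}\,\mathrm{Id}+O(1).
\end{equation}
With $W=\del_1^2\Gamma$, set $W_1=0$ and
\[
W_k=\inf\Bigl\{\sum_{i<j}W(x_i-x_j):x_1,\dots,x_k\in\R^2\text{ distinct}\Bigr\}.
\]

\begin{thm}\label{thm:conformal}
For every $k\ge1$ there is $\lambda_k>0$ such that $\pm k$ are binding, and $I_{\pm k}$ is attained, for $0<\lambda<\lambda_k$. As $\lambda\to0$,
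\[
I_k=k\,e_\lambda+8\pi a^2W_k+o(a^2).
\]
Let $\m_\lambda$ be minimizers of degree $k$ along a sequence $\lambda\to0$. Up to rigid motions and a subsequence, there are points $x_i^\lambda\to x_i$ such that $(x_1,\dots,x_k)$ attains $W_k$ and
\[
\m_\lambda(x_i^\lambda+a\,\cdot)\to\h\quad\text{in }H^1_{\rm loc}(\R^2;\S^2),\qquad i=1,\dots,k .
\]
\end{thm}

\begin{lemma}\label{lem:W}
Each $W_k$ is attained, and $W_{j+l}<W_j+W_l$ for $j,l\ge1$.
\end{lemma}

\begin{proof}
We have $W\to+\infty$ at the origin, and $W=(x_2^2-x_1^2)/|x|^4+O(e^{-|x|})$ at infinity. Assume that $W_j$ is attained for all $j<k$. If optimal configurations of $j$ and $k-j$ points are placed far apart along the $x_1$-axis, all cross terms are negative. Thus $W_k<W_j+W_{k-j}$. The points of a minimizing sequence for $W_k$ can therefore neither separate nor collide.
\end{proof}

\begin{rem}
In polar coordinates $W=\Gamma''\cos^2\psi+r^{-1}\Gamma'\sin^2\psi$, and $\Gamma'=r^{-1}-K_1>0$. So two bimerons line up along the background magnetization. Numerically, their limiting distance is about $2.3$.
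\end{rem}

The upper bound
\begin{equation}\label{eq:upper}
I_k\le k\,e_\lambda+8\pi a^2W_k+o(a^2)
\end{equation}
is computed in Appendix~\ref{app:multi}. We turn to the lower bound.

\subsection{An energy identity}
Let $\m\in\cM$ be smooth of degree $k$, and put
\[
t=m_3,\quad \B=\del_1\m+\m\times\del_2\m,\quad b=\nabla t-(m_1\nabla m_2-m_2\nabla m_1)^\perp .
\]
Then $\cD=4\pi k+\frac12\|\B\|_2^2$. In the notation of \eqref{eq:frame}, we have $|\B|^2=(\alpha+p)^2+(q-\beta)^2$ and $b=\cos\vartheta\,[(\alpha+p)\nu+(q-\beta)\nu^\perp]$. In particular $|b|\le|\B|$.

Let $n=(\cos\theta,\sin\theta)$ be a smooth background field and $\n=(n,0)$. Assume that $\nabla\theta\in L^2$ and $\m-\n\in L^2$. With $M_1=n\cdot m$ and $M_2=n^\perp\cdot m$, define the \emph{polarization}
\[
P=\bigl((M_1-1)\nabla M_2-M_2\nabla M_1\bigr)^\perp .
\]
Since $1-M_1=\frac12|\m-\n|^2$, it is of cubic order:
\begin{equation}\label{eq:cubic}
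|P|\lesssim|\m-\n|^2(|\nabla\m|+|\nabla\theta|).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $\chi$ satisfy $\|\chi\|_*^2:=\|\nabla\chi\|_2^2+\|\Delta\chi\|_2^2<\infty$ and $\|\nabla\chi\|_\infty\lesssim\lambda$. Then
\[
E(\m)-4\pi k\ge\int\Bigl(\nabla\chi+\frac\lambda2n\Bigr)\cdot P\dd x-\frac12\|\chi\|_*^2+\frac12\|t+\Delta\chi\|_2^2-C\lambda\Theta,
\]
where $\Theta=\|\m-\n\|_2\,(\|\B\|_2+\|\nabla\theta\|_2)$.
\end{lemma}

\begin{proof}
Writing $m=M_1n+M_2n^\perp$ gives
\begin{equation}\label{eq:b}
b=\nabla t-P-\nabla^\perp(M_2+\theta)+t^2\nabla^\perp\theta .
\end{equation}
Hence $\int\nabla\chi\cdot P=-\int b\cdot\nabla\chi-\int t\Delta\chi+O(\lambda\Theta)$. Together with $|b|\le|\B|$, this yields
\[
\frac12\|\B\|_2^2+\cA\ge\int\nabla\chi\cdot P-\frac12\|\chi\|_*^2+\frac12\|t+\Delta\chi\|_2^2-C\lambda\Theta .
\]
It remains to prove that
\begin{equation}\label{eq:HP}
\cH=\frac12\int n\cdot P\dd x+O(\Theta).
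\end{equation}
By \eqref{eq:frame},
\[
2t\,\nabla\cdot m=\nabla\cdot\bigl((1+t)m\bigr)-(1-t)(\alpha+p).
\]
Since $m\cdot b=(1-t^2)(\alpha+p)$, we have $(1-t)(\alpha+p)=n\cdot b+O(|\m-\n||\B|)$. By \eqref{eq:b} and $n^\perp\cdot\nabla\theta=\nabla\cdot n$,
\[
n\cdot b=\nabla\cdot\bigl((1+t)n+M_2n^\perp\bigr)-n\cdot P+O(|\m-\n||\nabla\theta|).
\]
Up to these errors, $2t\,\nabla\cdot m-n\cdot P$ is thus the divergence of $(M_1-1)n+t(m-n)\in W^{1,1}(\R^2)$. This proves \eqref{eq:HP}.
\end{proof}

\subsection{Decay away from the cores}
From now on $\m$ is a minimizer of degree $k$ and $\lambda$ is small. From $E\le4\pi k$ and $|\cH|\lesssim\|t\|_2$ we get
\begin{equation}\label{eq:apriori}
\|\B\|_2+\|t\|_2\lesssim\lambda .
\end{equation}
The negative part of $\omega$ is at most $|\B|^2/4$, so $\int|\omega|=4\pi k+O(\lambda^2)$. By \eqref{eq:degg} and the area formula, almost every point of $\S^2$ has at least $k$ preimages. Those with more than $k$ therefore form a set of measure $O(\lambda^2)$. Fix a point of $\S^2$ with third coordinate at least $\frac12$ and with exactly $k$ preimages $x_1,\dots,x_k$. Put $d(x)=\min_i|x-x_i|$.

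\begin{lemma}\label{lem:clear}
There is $\delta>0$ such that, for small $\lambda$, the conditions $0<r\le\min\{1,d(x)\}$ and $\int_{D_r(x)}t^2\le\delta r^2$ imply $|t(x)|\le\frac12$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\delta,\lambda\to0$ and set $\bu=\m(x+r\,\cdot)$ on $D_1$. A weak $H^1$ limit has values in the equator and satisfies $\B=0$, so it is constant. For some $\rho\in(\frac12,1)$, a subsequence is bounded in $H^1(\del D_\rho)$ and converges uniformly on $\del D_\rho$ to this constant.

We can thus extend $\bu|_{D_\rho}$ to the constant across a thin annulus, with energy $o(1)$ and values near the equator. The extension omits the point fixed above, so it has degree zero. Hence $\int_{D_\rho}\omega(\bu)\to0$, and $\int_{D_\rho}|\nabla\bu|^2\to0$ by \eqref{eq:apriori}. Since $\|\boldsymbol\tau(\bu)\|_2\lesssim\lambda$, estimate \eqref{eq:epsreg} gives $u_3(0)\to0$, a contradiction.
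\end{proof}

\begin{lemma}\label{lem:decay}
There is a background field $n$ with
\begin{equation}\label{eq:n}
\|\m-\n\|_2+\|\nabla\theta\|_2+\|\nabla\theta\|_\infty\lesssim\lambda L
\end{equation}
and the following property. Suppose that $a\le s\lesssim\lambda$ and
\begin{equation}\label{eq:s}
\int_{\{r<d<4r\}}t^2\dd x\le s^2\qquad\text{for all }r>0 .
\end{equation}
Then
\begin{equation}\label{eq:L4}
\Bigl(r^{-2}\int_{\{r<d<2r\}}|\m-\n|^4\Bigr)^{1/4}\lesssim\frac sr+\lambda L\qquad\text{for }s\le r\le1 .
\end{equation}
Moreover, with $\ell=\min\{\ln(2+d/a),L\}$ and for $R\ge1$,
\begin{equation}\label{eq:P}
\int\ell\,|P|\lesssim s\ln\Bigl(2+\frac sa\Bigr),\qquad
\int_{\{d>Rs\}}\ell\,|P|\lesssim\frac{s}{R^2}\ln\Bigl(2+\frac{Rs}a\Bigr)+\lambda^2L^3 .
\end{equation}
\end{lemma}

\begin{proof}
Under \eqref{eq:s}, Lemma~\ref{lem:clear} gives $|t|\le\frac12$ on $\{d>Cs\}$. On this set $\nabla\varphi$ is well defined and $\omega=-\operatorname{curl}(t\nabla\varphi)$. For a cut-off $\zeta$ supported there,
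\[
\int\zeta^2|\nabla\m|^2=\int\zeta^2|\B|^2+2\int\zeta^2\omega\lesssim\lambda^2+\int\zeta|\nabla\zeta||t||\nabla\m| .
\]
Taking $\zeta$ to be a function of $d/r$, we find
\begin{equation}\label{eq:cacc}
\|\nabla\m\|_{L^2(\{d>r\})}\lesssim\lambda+\frac sr\qquad\text{for all }r>0 .
\end{equation}
For $r\lesssim s$ this bound is trivial.

By \eqref{eq:apriori} we may first take $s=C\lambda$. Dyadic summation then gives $\|\nabla\m\|_{L^1(\{d<1\})}\lesssim\lambda L$, while $\|\nabla\m\|_{L^2(\{d>1\})}\lesssim\lambda$. Let $\bar\m$ be a mollification of $\m$ at scale $1$. By Young's inequality and the $W^{1,1}$--$L^2$ Poincar\'e inequality on unit disks,
\[
\|\nabla\bar\m\|_2+\|\nabla\bar\m\|_\infty+\|\m-\bar\m\|_2\lesssim\lambda L .
\]
In view of \eqref{eq:apriori}, the distance of $\bar\m$ from the equator is $O(\lambda L)$ in $L^2$ and in $L^\infty$. Its projection $\n$ to the equator satisfies \eqref{eq:n}.

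Now let $s$ be as in the statement, and let $r<d(x)<2r$. Choose a unit vector $e$ that makes an angle of at least $\pi/k$ with every $x_i-x$. Then $d(x+\rho e)\gtrsim r+\rho$ for all $\rho\ge0$. Apply Poincar\'e's inequality and \eqref{eq:cacc} on a chain of disks along this ray, with radii growing geometrically from order $r$ to order $1$. Together with \eqref{eq:n}, this shows that the mean of $\m$ over $D_{r/4}(x)$ is $\n(x)+O(s/r+\lambda L)$. The Sobolev--Poincar\'e inequality gives \eqref{eq:L4}.

By \eqref{eq:cubic}, \eqref{eq:L4} and \eqref{eq:cacc}, for $s\le r\le1$,
\[
\int_{\{d<s\}}|P|\lesssim s,\qquad\int_{\{r<d<2r\}}|P|\lesssim r\Bigl(\frac sr+\lambda L\Bigr)^3,\qquad\int_{\{d>1\}}|P|\lesssim\lambda^2L^2 .
\]
Summing over dyadic $r$ proves \eqref{eq:P}, because $\lambda^2L^3=o(a)$.
\end{proof}

With this choice of $n$, the error in Lemma~\ref{lem:identity} is $\lambda\Theta\lesssim\lambda^3L^2=o(a^2)$.

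\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $\m=\m_\lambda$ be minimizers of degree $k$ along a sequence $\lambda\to0$. Then $E(\m)\ge k\,e_\lambda+8\pi a^2W_k+o(a^2)$, and the convergence statement of Theorem~\ref{thm:conformal} holds.
\end{prop}

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: choice of $\chi$.}
Let $\varrho_a(x)=a^2/\bigl(\pi(|x|^2+a^2)^2\bigr)$ and $n_i=n(x_i)$. For $c_1,\dots,c_k\ge0$ put
\[
\chi=-2\sum_ic_i\,n_i\cdot\nabla(\Gamma*\varrho_a)(\cdot-x_i),\qquad
P_0=-4\pi\sum_ic_i\,n_i\,\varrho_a(\cdot-x_i).
\]
Then $(\Delta^2-\Delta)\chi=-\nabla\cdot P_0$, and hence
\[
\|\chi\|_*^2=\int\nabla\chi\cdot P_0=8\pi\sum_{i,j}G_{ij}c_ic_j,\qquad
G_{ij}=n_i\cdot(\nabla^2\Gamma*\varrho_a*\varrho_a)(x_i-x_j)\,n_j .
\]
We have $\ln|\cdot|*\varrho_a=\frac12\ln(|\cdot|^2+a^2)$, and the mean of this function against $\varrho_a$ is $\ln a+\frac12$. So \eqref{eq:a}, \eqref{eq:Gamma} and \eqref{eq:n} give
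\begin{equation}\label{eq:G}
\begin{aligned}
G_{ij}&=\frac12\ln^+\frac1{|x_i-x_j|+a}+O(1),\\
G_{ii}&=\frac12\Bigl(\ln\frac2a-\gamma-\frac12\Bigr)+o(1)=\frac{\lambda}{4a}+\frac14+o(1).
\end{aligned}
\end{equation}

Choose $c$ to minimize
\[
F(c)=4\pi\sum_{i,j}G_{ij}c_ic_j-2\pi\lambda\sum_ic_i
\]
over $[0,\infty)^k$. Then $\sum_jG_{ij}c_j\ge\lambda/4$, with equality if $c_i>0$. Since $G_{ij}\ge-C$, the equation for the largest $c_i$ shows that $c_i\lesssim a$ for all $i$.

If $c_i=0$, let $x_{i'}$ be the point nearest to $x_i$ with $c_{i'}>0$. Whenever $c_j>0$ we have $|x_{i'}-x_j|\le2|x_i-x_j|$, and so $G_{ij}\le G_{i'j}+C$. It follows that
\begin{equation}\label{eq:equil}
\sum_jG_{ij}c_j=\frac\lambda4+O(a)\qquad\text{for all }i .
\end{equation}
By \eqref{eq:Gamma} and \eqref{eq:n},
\[
\nabla\chi(x)=-n(x)\sum_jc_j\ln^+\frac{1}{|x-x_j|+a}+O(a).
\]
Compare this with \eqref{eq:equil} at the point $x_i$ nearest to $x$. Using also $|\nabla K_0*\varrho_a|\lesssim(|x|+a)^{-1}$, we obtain
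\begin{equation}\label{eq:chi}
\Bigl|\nabla\chi+\frac\lambda2n\Bigr|\lesssim a\ell,\qquad|\Delta\chi|\lesssim\frac{a}{d+a},\qquad\|\chi\|_*\lesssim a\sqrt L .
\end{equation}
Set $S=\|t+\Delta\chi\|_2\lesssim\lambda$. Since $\frac\lambda2\int n\cdot P_0=-2\pi\lambda\sum c_i+o(a^2)$, Lemma~\ref{lem:identity} becomes
\begin{equation}\label{eq:master}
E(\m)-4\pi k\ge F(c)+\frac{S^2}2+\int\Bigl(\nabla\chi+\frac\lambda2n\Bigr)\cdot(P-P_0)\dd x+o(a^2).
\end{equation}
Writing $c_i=a\sigma_i$, we have by \eqref{eq:G}
\begin{equation}\label{eq:F}
F(c)=-\pi k\lambda a+\pi\lambda a\sum_i(\sigma_i-1)^2+\pi a^2\sum_i\sigma_i^2+8\pi a^2\sum_{i<j}G_{ij}\sigma_i\sigma_j+o(a^2).
\end{equation}

\emph{Step 2: the cores do not collide.}
By \eqref{eq:chi}, condition \eqref{eq:s} holds with $s=C(S+a)$. By \eqref{eq:P} and \eqref{eq:chi}, the integral in \eqref{eq:master} is then bounded in modulus by
\[
Cas\ln(2+s/a)\le\frac{S^2}4+C'a^2 .
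\]
Comparison with \eqref{eq:upper} yields
\[
\pi\lambda a\sum_i(\sigma_i-1)^2+8\pi a^2\sum_{i<j}G_{ij}\sigma_i\sigma_j+\frac{S^2}4\le Ca^2 .
\]
Recall that $\lambda/a\to\infty$ and $G_{ij}\ge-C$. We conclude that $\sigma_i\to1$, that $S\lesssim a$, and that $G_{ij}\le C$ for $i\ne j$. Thus $s\lesssim a$, and the distances $|x_i-x_j|$ are bounded below.

\emph{Step 3: the profile.}
Fix $i$ and rotate so that $n_i=e_1$. The maps $\m(x_i+a\,\cdot)$ converge weakly in $H^1_{\rm loc}$ to a map $\bu$ with finite Dirichlet energy and $\B(\bu)=0$. Hence $(u_3+\mathrm iu_2)/(1+u_1)$ is a rational function of $\bar y=y_1-\mathrm iy_2$. By \eqref{eq:L4} it vanishes at infinity.

Locally uniformly, $-\Delta\chi(x_i+ay)\to h_3(y)$. So $S\lesssim a$ implies $u_3-h_3\in L^2(\R^2)$. As $h_3\notin L^2$, the map $\bu$ is not constant. This holds for each of the $k$ points, while $\cD(\m)\to4\pi k$. Each limit therefore has degree one, and the convergence is strong in $H^1_{\rm loc}$.

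The rational function thus has the form $-A/(\bar y-\bar y_0)$. The condition $u_3-h_3\in L^2$ forces $A=1$, that is, $\bu=\h(\cdot-y_0)$.

\emph{Step 4: the interaction.}
Move each $x_i$ by $O(a)$ so that the corresponding $y_0$ is zero. Redefine $\chi$ and $P_0$ with the new points and with $c_i=a$. Since the points are separated, \eqref{eq:equil} still holds. So do \eqref{eq:chi}--\eqref{eq:F}, and \eqref{eq:P} holds with $s=Ca$.

We claim that the integral in \eqref{eq:master} is $o(a^2)$. The region $\{d>Ra\}$ contributes at most $Ca^2R^{-2}\ln(2+R)+o(a^2)$. Near $x_i$ use the variable $y$ of Step~3. The fields $a^{-1}(\nabla\chi+\frac\lambda2n)$ converge weakly-$*$ in $L^\infty_{\rm loc}$ to a gradient of at most logarithmic growth. The fields $a(P-P_0)$ converge in $L^1_{\rm loc}$ to
\[
V=\bigl((h_1-1)\nabla h_2-h_2\nabla h_1\bigr)^\perp+4\pi\varrho_1e_1 .
\]
Now $V=O(|y|^{-4})$ and $\nabla\cdot V=-2h_3\,\omega(\h)+4\pi\del_1\varrho_1=0$. Hence $V$ is orthogonal to such gradients, and the claim follows. Therefore
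\[
E(\m)\ge k\,e_\lambda+8\pi a^2\sum_{i<j}G_{ij}+o(a^2).
\]

Divide the points into groups of bounded diameter whose mutual distances diverge. Between different groups $G_{ij}\to0$. Within a group the $n_i$ have a common limit, by \eqref{eq:n}. After rotating this limit to $e_1$, we have $G_{ij}=W(x_i-x_j)+o(1)$. By Lemma~\ref{lem:W}, $\liminf\sum_{i<j}G_{ij}\ge W_k$. The inequality is strict unless there is only one group and its limit attains $W_k$. Strict inequality is excluded by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Suppose that $k$ is not binding along a sequence $\lambda\to0$. Then \eqref{eq:decomp} holds with $N\ge2$ and with each $I_{k_i}$ attained. Proposition~\ref{prop:bounds} gives $(1-\lambda^2)\sum|k_i|\le k$, so all $k_i$ are positive for small $\lambda$. We may take them independent of $\lambda$. By Proposition~\ref{prop:lower},
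\[
I_k\ge k\,e_\lambda+8\pi a^2\sum_iW_{k_i}+o(a^2).
\]
This contradicts \eqref{eq:upper} and Lemma~\ref{lem:W}. The remaining assertions follow from \eqref{eq:upper} and Propositions~\ref{prop:compact} and~\ref{prop:lower}.
\end{proof}

\section{Attraction of mirror images}\label{sec:mirror}

\begin{thm}\label{thm:mirror}
Let $0<\lambda<1$ and $k\neq0$. If $I_k$ is attained, then $I_{2k}<2I_k$.
\end{thm}

In this section $\m$ is a fixed minimizer of degree $k\ne0$, constants may depend on $\m$, and points of the plane are written $(x,y)$.

\subsection{The far field}
By \eqref{eq:epsreg} and bootstrapping, on unit disks far from the origin
\begin{equation}\label{eq:local}
\|\nabla\m\|_{C^j(D_{1/2})}^2+\|m_3\|_{C^j(D_{1/2})}^2\le C_j\int_{D_1}e_0(\m),\qquad j\ge0 .
\end{equation}
Outside a large disk we can therefore write $\m=\Phi(w)$ with $w=(\varphi,\vartheta)$ and $\vartheta\to0$. The phase is single-valued because $\nabla\varphi\in L^2$. For $\R^2$-valued fields put
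\[
\|\psi\|_\Omega^2=\int_\Omega|\nabla\psi|^2+\psi_2^2,\qquad
\langle v,\psi\rangle_\Omega=\int_\Omega\nabla v:\nabla\psi+v_2\psi_2+\lambda(v_2\,\del_y\psi_1+\psi_2\,\del_yv_1).
\]
Note that $\langle\psi,\psi\rangle_\Omega\ge(1-\lambda)\|\psi\|_\Omega^2$.

By \eqref{eq:frame}, the energy density is a quadratic form in $(\nabla w,\vartheta)$ whose coefficients are smooth functions of $w$. Freezing them at $w=0$ gives the density of $\frac12\langle w,w\rangle$. For bounded $w$ and $\psi$, the energy $E_\Omega$ in an exterior region $\Omega$ therefore satisfies
\begin{align}
|E_\Omega'(w)\psi-\langle w,\psi\rangle|&\lesssim\|w\|_\infty\|w\|\|\psi\|+\|\psi\|_\infty\|w\|^2,\label{eq:first}\\
E_\Omega(w+\psi)&=E_\Omega(w)+E'_\Omega(w)\psi+\tfrac12\langle\psi,\psi\rangle+\mathcal R,\label{eq:second}
\end{align}
where all norms are taken over $\Omega$ and
\[
|\mathcal R|\lesssim(\|w\|_\infty+\|\psi\|_\infty)\|\psi\|^2+\|\psi\|_\infty\|w\|\|\psi\|+\|\psi\|_\infty^2\|w\|^2 .
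\]
The degree is constant along $\Phi(w+s\psi)$. By minimality, $E'(w)\psi=0$ for every bounded $\psi$ with $\|\psi\|<\infty$ that vanishes on a large disk.

\begin{lemma}\label{lem:far}
After a rotation, $w\to0$ at infinity. Moreover $T(R):=\|w\|^2_{\R^2\setminus D_R}=O(R^{-p})$ for every $p<2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} with $r$ large. The map $\m''$ has small energy, hence degree zero. So $E(\m')\ge E(\m)$, and $E(\m'')\lesssim\delta$. This gives $T(r)\lesssim-rT'(r)$, which is trivially true when $\delta$ is not small. Thus $T(R)\lesssim R^{-2\sigma}$ for some $\sigma>0$.

By Poincar\'e's inequality, the means of $\varphi$ over dyadic annuli converge. By \eqref{eq:local} and Poincar\'e's inequality on dyadic disks, $\varphi$ oscillates by $O(R^{-\sigma}\ln R)$ on $D_{2R}\setminus D_R$. So $\varphi$ has a limit, which we rotate to zero.

We may assume $T>0$. Up to an additive constant in the first component and a subsequence, the fields $T(R)^{-1/2}(\varphi,R\vartheta)(R\,\cdot)$ converge weakly in $H^1_{\rm loc}\times L^2$ outside $\overline D_1$ as $R\to\infty$. Call the limit $(\varphi_\infty,\vartheta_\infty)$. Testing \eqref{eq:first} with $(\psi_1,R^{-1}\psi_2)(\cdot/R)$ gives
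\[
\vartheta_\infty=-\lambda\del_y\varphi_\infty,\qquad\del_x^2\varphi_\infty+(1-\lambda^2)\del_y^2\varphi_\infty=0 .
\]
Since $\|\nabla\varphi_\infty\|_2\le1$, the oscillation of $\varphi_\infty$ on $D_{2M}\setminus D_M$ is $O(1/M)$.

Let $\bar\varphi$ be the mean of $\varphi$ over $D_{2MR}\setminus D_{MR}$, and let $\zeta$ rise from $0$ to $1$ across this annulus. Testing with $\zeta^2(\varphi-\bar\varphi,\vartheta)$ gives
\[
T(2MR)\lesssim\frac1{(MR)^2}\int_{D_{2MR}\setminus D_{MR}}|\varphi-\bar\varphi|^2+o(T(R))\lesssim\bigl(M^{-2}+o(1)\bigr)T(R),
\]
with constants independent of $M$. Fix $M$ large and iterate.
\end{proof}

We cut $w$ off smoothly in the core, so that it is defined on $\R^2$. The operator associated with $\langle\cdot,\cdot\rangle$ is
\[
\cL v=(-\Delta v_1-\lambda\del_yv_2,\ -\Delta v_2+v_2+\lambda\del_yv_1).
\]
The Euler--Lagrange equation reads $\cL w=F$, with $|F|\lesssim|w|^2+|\nabla w|^2$ outside a disk.

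\subsection{The linear problem in a half-plane}
A hat denotes the unitary Fourier transform in $x$. Let $\je=\sqrt{1+\eta^2}$ and
\[
\sigma=\frac{\lambda}{|\eta|+\je},\qquad c=\sqrt{1-\sigma^2}\ge c_0:=\sqrt{1-\lambda^2},\qquad
\Lambda=\begin{pmatrix}c|\eta|&\sigma\je\\-\sigma|\eta|&c\je\end{pmatrix}.
\]
Then $\Lambda^T\Lambda=\operatorname{diag}(\eta^2,\je^2)$, and $\cL$ factorizes as $(-\del_y+\Lambda^T)(\del_y+\Lambda)$. The solution of $\cL v=0$ in $\{y>Y\}$ with $H^1(\R)$ boundary data and finite norm is given by $\hat v(\eta,y)=e^{-(y-Y)\Lambda}\hat v(\eta,Y)$. The variables $z=(|\eta|^{1/2}\hat v_1,\je^{1/2}\hat v_2)$ satisfy
\begin{equation}\label{eq:z}
\del_yz_1=-c|\eta|z_1-\tau z_2,\qquad\del_yz_2=\tau z_1-c\je z_2,
\end{equation}
where $\tau=\sigma(|\eta|\je)^{1/2}\le|\eta|^{1/2}$. Hence, for $s\ge0$,
\begin{equation}\label{eq:semi}
|z(\eta,y+s)|\le e^{-c_0|\eta|s}|z(\eta,y)|,\qquad|e^{-s\Lambda}|\lesssim e^{-c_0|\eta|s}.
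\end{equation}
Away from $\eta=0$ the second bound follows from the first. Near $\eta=0$ it follows by diagonalizing $\Lambda$, whose eigenvalues are then close to $0$ and $c_0$. From \eqref{eq:z} and an integration by parts, for $h\ge Y$,
\begin{equation}\label{eq:DN}
\|v\|^2_{y>h}=\int\frac{|z(\eta,h)|^2}{c}\dd\eta,\qquad
\langle v,\psi\rangle_{y>h}=\int N\hat v(\eta,h)\cdot\overline{\hat\psi(\eta,h)}\dd\eta .
\end{equation}
Here $\psi$ has finite norm and an $L^2$ trace, and
\[
N=\begin{pmatrix}c|\eta|&-\sigma|\eta|\\-\sigma|\eta|&c\je\end{pmatrix}.
\]

\subsection{Gluing}
Let $J(Y)=\|w\|^2_{y>Y}$. By Lemma~\ref{lem:far}, $J(Y)=O(Y^{-p})$ for all $p<2$.

\begin{lemma}\label{lem:glue}
Consider a sequence of pairs $(Y,\ell)$ with $Y\to\infty$, $1\le\ell\le Y$ and $J:=J(Y)>0$. Assume that, uniformly along the sequence,
\begin{equation}\label{eq:doubling}
J(Y+s)\lesssim(1+s/\ell)^{-3/2}J\qquad\text{for all }s\ge0 .
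\end{equation}
Then $\|w(\cdot,Y)\|_{L^2}^2\lesssim\ell J$. The solution $v$ of the linear problem with $v(\cdot,Y)=w(\cdot,Y)$ satisfies $\|w-v\|^2_{y>Y}=o(J)$. With $h=Y+\ell$, and uniformly in $X\in\R$,
\begin{equation}\label{eq:glue}
I_{2k}\le2I_k+2\int_\R\cos(\eta X)\,c\,\bigl(|z_1|^2-|z_2|^2\bigr)(\eta,h)\dd\eta+o(J).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|w(\cdot,Y)\|_{L^2}\le\int_Y^\infty\|\del_yw\|_{L^2}\dd y$. The first claim follows from \eqref{eq:doubling} by dyadic summation. Together with \eqref{eq:local} it gives $\|w(\cdot,Y)\|_{H^1}\to0$. By \eqref{eq:semi} and the Cauchy--Schwarz inequality in $\eta$, for $s\ge1$,
\begin{equation}\label{eq:v}
\|v\|_\infty=o(1),\qquad\sup_{y\ge h}|v|^2\lesssim J,\qquad\sup_{y\ge Y+s}\bigl(|\nabla v|^2+v_2^2\bigr)\lesssim\frac Js .
\end{equation}
The trace inequality gives $\|v\|^2_{y>Y}\lesssim J$. Now test the Euler--Lagrange equation with $w-v$, extended by zero to $\{y<Y\}$. Since $\langle v,w-v\rangle_{y>Y}=0$, estimate \eqref{eq:first} yields $\|w-v\|^2_{y>Y}=o(J)$.

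Let $\Sigma=\operatorname{diag}(-1,1)$, and write $u^*(x,y)=\Sigma u(x-X,2h-y)$ for any field $u$. On magnetizations this operation is a rigid motion. Let $\zeta$ be a logarithmic cut-off that vanishes on $D_R$ and equals $1$ outside $D_{R^2}$. We let $R\to\infty$ slowly along the sequence. Then \eqref{eq:v} gives $\|(1-\zeta)v^*\|^2=o(J)$.

Define a competitor by
\[
\begin{cases}
\Phi(w+\zeta v^*)&\text{in }\{y<Y\}\setminus D_R,\\
\Phi(v+v^*)&\text{in }\{Y<y<h\},
\end{cases}
\]
and by $\m$ in $D_R$. In $\{y>h\}$ take the image under $*$ of the same construction with $-X$ in place of $X$. Both halves equal $\Phi(v+v^*)$ on $\{y=h\}$. Each half carries the charge $k+o(1)$, so the competitor has degree $2k$.

We compute the energy $E_-$ of the lower half. Let $\psi=\zeta v^*$ for $y<h$, and $\psi(x,y)=\Sigma v(x-X,y)$ for $y>h$. Then $\|\psi\|^2+\|\psi\|_\infty^2\lesssim J$. By the Euler--Lagrange equation and \eqref{eq:first},
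\[
E'_{y<Y}(w)\psi=-E'_{y>Y}(w)\psi=-\langle v,\psi\rangle_{y>Y}+o(J).
\]
Outside $D_R$, both $\|w\|_\infty$ and $\|w\|$ are $o(1)$. So \eqref{eq:second} gives, up to $o(J)$,
\begin{align*}
E_--E(\m)&=-\langle v,\psi\rangle_{y>Y}+\tfrac12\langle v^*,v^*\rangle_{y<Y}\\
&\qquad+\tfrac12\langle v+v^*,v+v^*\rangle_{Y<y<h}-\tfrac12\langle v,v\rangle_{y>Y}\\
&=-\langle v,\psi\rangle_{y>h}+\tfrac12\langle v^*,v^*\rangle_{y<h}-\tfrac12\langle v,v\rangle_{y>h}.
\end{align*}
The last two terms cancel by symmetry. On $\{y=h\}$ we have $\hat\psi=e^{-\mathrm i\eta X}\Sigma\hat v$, and
\[
\Re\bigl(N\hat v\cdot\Sigma\overline{\hat v}\bigr)=c\,(|z_2|^2-|z_1|^2).
\]
Using \eqref{eq:DN} and adding the contributions of $X$ and $-X$ gives \eqref{eq:glue}.
\end{proof}

\subsection{Slow decay}

\begin{prop}\label{prop:slow}
If $J$ does not decay exponentially, then $I_{2k}<2I_k$.
\end{prop}

\begin{proof}
For large $Y_0$ let $2\ell$ be a maximum point of $s\mapsto s^{3/2}J(Y_0+s)$ on $(0,\infty)$. If $2\ell\le s_0$ for all large $Y_0$, then $J(Y_0+2s_0)\le2^{-3/2}J(Y_0)$, and $J$ decays exponentially. So $\ell\to\infty$ along a sequence $Y_0\to\infty$. With $Y=Y_0+\ell$, maximality gives \eqref{eq:doubling} as well as $J(Y+\ell)\ge2^{-3/2}J(Y)$.

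Apply Lemma~\ref{lem:glue}. Integrating the second equation of \eqref{eq:z} over $(h-\ell/2,h)$ gives
\[
|z_2(\eta,h)|\lesssim\bigl(e^{-c_0\ell/2}+|\eta|^{1/2}e^{-c_0|\eta|\ell/2}\bigr)|z(\eta,Y)|\lesssim\ell^{-1/2}|z(\eta,Y)| .
\]
Hence $\int|z_2(\eta,h)|^2\dd\eta=o(J)$. Consider the images of the measures $J^{-1}c\,|z_1(\eta,h)|^2\dd\eta$ under $\eta\mapsto\ell\eta$. They are tight by \eqref{eq:semi}. Their masses are bounded above and below by \eqref{eq:DN} and $J(h)\ge2^{-3/2}J$. A subsequence converges to a finite measure $\nu\ne0$.

We next bound the mass of $\nu$ near zero. For small $|\eta|$, \eqref{eq:z} and Young's inequality give
\[
\del_y(|z_1|^2-|z_2|^2)\ge-C|\eta||z_1|^2+c_0|z_2|^2\ge-C|\eta|\,(|z_1|^2-|z_2|^2).
\]
Integrate from $h$ to $h+\ell/\eps$, and use \eqref{eq:DN} and \eqref{eq:doubling}. For fixed $\eps\in(0,1)$ this yields
\[
\int_{|\eta|<\eps/\ell}|z_1(\eta,h)|^2\dd\eta\lesssim\|v\|^2_{y>h+\ell/\eps}+o(J)\lesssim\bigl(\eps^{3/2}+o(1)\bigr)J .
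\]
Thus $\nu((-\eps,\eps))\lesssim\eps^{3/2}$.

Suppose that $I_{2k}=2I_k$. Then \eqref{eq:glue} shows that $f(X)=\int\cos(\eta X)\dd\nu(\eta)$ is nonnegative on $\R$. On the other hand,
\[
\int_\R f(X)\Bigl(\frac{\sin(\eps X/2)}{\eps X/2}\Bigr)^2\dd X=\frac{2\pi}\eps\int\Bigl(1-\frac{|\eta|}\eps\Bigr)_+\dd\nu\lesssim\eps^{1/2}.
\]
Fatou's lemma and continuity give $f\equiv0$. This contradicts $f(0)=\nu(\R)>0$.
\end{proof}

\subsection{Exponential decay}
Proposition~\ref{prop:slow} also applies to the mirror image of $\m$. It remains to treat the case in which the half-plane energies decay exponentially both as $y\to+\infty$ and as $y\to-\infty$. By \eqref{eq:local}, there is then $\kappa_0>0$ with
\begin{equation}\label{eq:expy}
|\nabla^jw|\le C_je^{-\kappa_0|y|}\qquad\text{for all }j\ge0 .
\end{equation}
We assume \eqref{eq:expy} in the next three lemmas. They show that the tail of $w$ is concentrated at frequencies near $\eta=0$.

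\begin{lemma}\label{lem:x}
The field $w$ also decays exponentially as $|x|\to\infty$, uniformly in $y$.
\end{lemma}

\begin{proof}
Let $M(r)=\sup_{|x|\ge r}(|w|+|\nabla w|)$, so that $M(r)\to0$. By \eqref{eq:expy}, $\|F(x,\cdot)\|_{L^1}\lesssim M(|x|)^{1.9}$ for large $|x|$. The Fourier transform $\check w(x,\xi)$ of $w$ in $y$ solves
\[
-\del_x^2\check w+Q(\xi)\check w=\check F,\qquad
Q(\xi)=\begin{pmatrix}\xi^2&-\mathrm i\lambda\xi\\ \mathrm i\lambda\xi&1+\xi^2\end{pmatrix}\ge(1-\lambda)\xi^2\,\mathrm{Id}.
\]
Fix $\delta>0$. For real $|\xi|\ge\delta$, the Green function of this equation gives
\[
|\check w|+|\del_x\check w|\le C_\delta\,\epsilon(x),\qquad\epsilon(x)=e^{-c_\delta|x|}+M(0.9|x|)^{1.9}.
\]

By \eqref{eq:expy}, $\check w$ and $\del_x\check w$ are holomorphic and uniformly bounded in $|\Im\xi|<\kappa_0/2$. Slit this strip along the real set $|\xi|\ge\delta$. Seen from points of $(-\delta,\delta)$, the harmonic measure of the slits tends to $1$ uniformly as $\delta\to0$. For small $\delta$, the two-constants theorem therefore gives the bound $C\epsilon(x)^{0.9}$ for all real $\xi$. Both functions also decay rapidly in $\xi$, uniformly in $x$. Fourier inversion yields, for large $r$ and some $c_1>0$,
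\[
M(r)\le C\bigl(e^{-2c_1r}+M(0.9r)^{3/2}\bigr).
\]

Choose $\epsilon_0$ with $C\epsilon_0^{1/2}\le\frac12$. Choose $r_0$ so large that $M(0.9r_0)$ and $Ce^{-c_1r_0}$ are at most $\epsilon_0/2$. Finally choose $0<c_2\le c_1$ with $e^{c_2r_0}\le2$. The bound $M(r)\le\epsilon_0e^{-c_2r}$ holds on $[0.9r_0,r_0]$. Since $0.9\cdot\frac32>1$, it propagates to all larger $r$.
\end{proof}

Let $\kappa\in(0,\infty]$ be the supremum of all $\kappa'$ for which $e^{\kappa'y}w$ is bounded in $\{y>0\}$. By interpolation, for each $\kappa'<\kappa$ there is $\delta>0$ with
\begin{equation}\label{eq:expxy}
|\nabla^jw|\le C_je^{-\kappa'y-\delta|x|}\qquad\text{for }y\ge0,\ j\ge0 .
\end{equation}
We write $\mu_0(\eta)=\frac12\operatorname{tr}\Lambda=\frac12\sqrt{(|\eta|+\je)^2-\lambda^2}$. This function is strictly increasing in $|\eta|$.

\begin{lemma}\label{lem:finite}
We have $\kappa<\infty$.
\end{lemma}

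\begin{proof}
Suppose that $\kappa=\infty$. For large $Y$ and $\mu$, the quantity
\[
M_\mu=\sup_{y\ge Y}e^{\mu(y-Y)}\|w(\cdot,y)\|_{L^2}
\]
is finite. Interpolation on the strip $\R\times(y,y+1)$ gives, for $y\ge Y$,
\[
\|F(\cdot,y)\|_{L^2}\lesssim\|w\|_{H^3}^2\lesssim\|w\|_{H^6}\|w\|_{L^2}\lesssim e^{-y}e^{-\mu(y-Y)}M_\mu .
\]
By \eqref{eq:semi}, the same bound holds for the $L^2$ norm of
\[
g(y):=(\del_y+\Lambda)\hat w=\int_y^\infty e^{-(y'-y)\Lambda^T}\hat F(y')\dd y' .
\]

The matrix $\Lambda-\mu_0\mathrm{Id}$ is bounded and traceless, and its determinant tends to $\lambda^2/4$ as $|\eta|\to\infty$. For large $|\eta|$ it therefore generates a uniformly bounded group. Consequently, for $s\ge0$ and uniformly in large $\mu$,
\[
|e^{-s\Lambda}|\lesssim e^{-\mu s}\quad\text{if }\mu_0(\eta)\ge\mu,\qquad
|e^{s\Lambda}|\lesssim e^{\mu s}\quad\text{if }\mu_0(\eta)<\mu .
\]
Integrate $(\del_y+\Lambda)\hat w=g$ from $Y$ in the first range and from $+\infty$ in the second. This gives $M_\mu\lesssim\|w(\cdot,Y)\|_{L^2}+e^{-Y}M_\mu$.

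For large $Y$, the quantity $M_\mu$ is thus bounded as $\mu\to\infty$, so $w=0$ in $\{y>Y\}$. By analyticity $\m$ is constant, contrary to $k\ne0$.
\end{proof}

\begin{lemma}\label{lem:poles}
For every $\eps>0$ there is $\kappa_1>\kappa$ such that
\[
|\hat w(\eta,y)|\le C_\eps\je^{-2}e^{-\kappa_1y}\qquad\text{for }|\eta|\ge\eps,\ y\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\tilde w(\eta,\mu)=\int e^{-\mathrm i\eta x+\mu y}w\dd x\dd y$. By \eqref{eq:expy}, Lemma~\ref{lem:x} and \eqref{eq:expxy}, $\tilde w$ is holomorphic in a neighbourhood of $\{\eta\in\R,\ 0\le\Re\mu<\kappa\}$ in $\mathbb C^2$. Since $F$ is quadratic, the same holds for $\tilde F$ with $2\kappa$ in place of $\kappa$, and $\tilde F$ decays rapidly in $(\eta,\Im\mu)$. The symbol of $\cL$ is $(\mu+\Lambda^T)(\Lambda-\mu)$. It is a polynomial in $(\eta,\mu)$, with determinant
\[
\Pi=q^2-q+\lambda^2\mu^2,\qquad q=\mu^2-\eta^2 .
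\]
By Cramer's rule, $U=\Pi\tilde w$ extends holomorphically to the domain of $\tilde F$.

Let $(\eta,\mu)$ be a zero of $\Pi$ with $\eta\in\R\setminus\{0\}$ and $\Re\mu=\kappa$. The derivatives $\del_\eta\Pi=-2\eta(2q-1)$ and $\del_\mu\Pi=2\mu(2q-1+\lambda^2)$ cannot both vanish. So $\{\Pi=0\}$ is a smooth complex curve near this point. We claim that the point is a limit of zeros with real $\eta$ and $\Re\mu<\kappa$.

If $\mu$ is not real, it is a non-real eigenvalue of the real matrix $\Lambda(\eta)$. Then $\Re\mu=\mu_0(\eta)$, and it suffices to decrease $|\eta|$. If $\mu$ is real, the nearby real zeros are parametrized by $q$ through
\[
\lambda^2\mu^2=q(1-q),\qquad\lambda^2\eta^2=q(1-\lambda^2-q).
\]
The strictly concave function $q(1-q)$ has no local minimum. This proves the claim.

At the approximating zeros $\tilde w$ is finite, so $U=0$ there. By the identity theorem $U$ vanishes on the curve near $(\eta,\mu)$. Hence $\tilde w=U/\Pi$ extends holomorphically across this point. Moreover $|\Pi|\ge1$ when $0\le\Re\mu\le2\kappa$ and $|\eta|+|\Im\mu|$ is large. By compactness, for real $|\eta|\ge\eps$ the function $\tilde w$ extends to $\Re\mu\le\kappa_1$ for some $\kappa_1\in(\kappa,2\kappa)$, with rapid decay. Shifting the contour in the inversion formula to $\Re\mu=\kappa_1$ proves the lemma.
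\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
By Proposition~\ref{prop:slow} we may assume \eqref{eq:expy}. Let $\eps\in(0,1)$, take $\kappa_1$ from Lemma~\ref{lem:poles}, and fix $\kappa_2\in(\kappa,\kappa_1)$. By \eqref{eq:local} and the definition of $\kappa$, there is a sequence $Y_0\to\infty$ with $J(Y_0)\ge e^{-2\kappa_2Y_0}$. Let $Y$ maximize $e^{\kappa y}J(y)$ over $y\ge Y_0$. Then
\[
J(Y+s)\le e^{-\kappa s}J(Y)\quad(s\ge0),\qquad J:=J(Y)\ge e^{-2\kappa_2Y}.
\]
So Lemma~\ref{lem:glue} applies with $\ell=1$, and its constants do not depend on $\eps$.

By Lemma~\ref{lem:poles}, the frequencies $|\eta|\ge\eps$ contribute $o(J)$ to $\int|z|^2\dd\eta$ at the heights $Y$ and $h=Y+1$. With \eqref{eq:semi} this gives
\[
\int|z_1(\eta,h)|^2\dd\eta\lesssim\eps\|w(\cdot,Y)\|_{L^2}^2+o(J)\lesssim(\eps+o(1))J .
\]
For $|\eta|\le1$, \eqref{eq:z} gives $|z(\eta,h)|\ge e^{-2}|z(\eta,Y)|$. Hence $\int|z(\eta,h)|^2\dd\eta\gtrsim J$ by \eqref{eq:DN}. Taking $X=0$ in \eqref{eq:glue}, we obtain
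\[
I_{2k}-2I_k\le\bigl(C\eps-C^{-1}+o(1)\bigr)J,
\]
with $C$ independent of $\eps$. For small $\eps$ and large $Y$ the right-hand side is negative.
\end{proof}

\section{The large-domain limit}\label{sec:large}

As in \cite{BM}, consider on the unit disk the energy
\[
E_{\lambda,\eps}(\m)=\int_{D_1}\frac{|\nabla\m|^2}2+\frac\lambda\eps\,m_3\,\nabla\cdot m+\frac{m_3^2}{2\eps^2}\dd x
\]
with a constant boundary value in $\S^1\times\{0\}$. Maps are extended to $\R^2$ by this value. In a binding degree, the whole charge concentrates in a single cluster of size $\eps$.

\begin{thm}\label{thm:large}
Let $0<\lambda<1$ and let $k$ be binding. For small $\eps$, the energy $E_{\lambda,\eps}$ has a minimizer $\m_\eps$ of degree $k$, and $E_{\lambda,\eps}(\m_\eps)\to I_k$ as $\eps\to0$. Along a subsequence there are points $x_\eps$ such that $\m_\eps(x_\eps+\eps\,\cdot)$ converges to a minimizer of \eqref{eq:E} of degree $k$. The gradients and the third components converge in $L^2(\R^2)$.
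\end{thm}

\begin{proof}
After rescaling, we minimize $E$ among maps with a prescribed constant value outside $D_{1/\eps}$. By Lemma~\ref{lem:cut} and rotation invariance, the infimum $I_k^\eps$ tends to $I_k$.

For fixed $\eps$, let $j$ be the degree of a weak limit of a minimizing sequence. By \eqref{eq:lsc} and $I_k\le I_j+|k-j|I_1$,
\[
(4\pi-I_1)|k-j|\le I_k^\eps-I_k .
\]
Thus $j=k$ for small $\eps$, and $I_k^\eps$ is attained. The rescaled minimizers form a minimizing sequence for $I_k$, so Proposition~\ref{prop:compact} applies.
\end{proof}

\appendix

\section{A trial map of unit degree}\label{app:one}

Let $0<\nu<1$. In polar coordinates $(r,\psi)$ set
\[
\m=\bigl(z,\,-\sqrt{1-z^2}\sin\psi,\,-\sqrt{1-z^2}\cos\psi\bigr),
\]
where $z=z(r)\in(-1,1)$ is determined by $r^2=(1+z)(1-z)^{-\nu}$. This map has degree one. Put $g=(1-z^2)\frac{\mathrm d\ln r}{\mathrm dz}=\frac12(1-z+\nu(1+z))$. The term $m_3\del_2m_2$ is odd in $x_1$, and we find
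\begin{align*}
\cD&=\pi\int_{-1}^1\Bigl(g+\frac1g\Bigr)\dd z=\pi\Bigl(1+\nu+\frac{2\ln(1/\nu)}{1-\nu}\Bigr),\\
\cH&=-\pi\int_{-1}^1r\sqrt{1-z^2}\dd z=-\frac{2^{(9-\nu)/2}\,\pi}{(3-\nu)(5-\nu)},\\
\cA&=\frac\pi2\int_{-1}^1zr^2\dd z=\frac{2^{1-\nu}(1+\nu)\,\pi}{(1-\nu)(2-\nu)(3-\nu)} .
\end{align*}
The optimal dilation has energy $\cD-\lambda^2\cH^2/(4\cA)$. Therefore
\[
\frac{I_1}{4\pi}\le\frac{1+\nu}4+\frac{\ln(1/\nu)}{2(1-\nu)}-\frac{16\lambda^2(1-\nu)(2-\nu)}{(1+\nu)(3-\nu)(5-\nu)^2}.
\]
As $\nu\to1$ the right-hand side is $1-\lambda^2(1-\nu)/4+O((1-\nu)^2)$. This recovers the bound $I_1<4\pi$ of \cite{BM}. For $\nu=\frac12$ the right-hand side equals $\frac38+\ln2-\frac{64}{405}\lambda^2$.

\section{A trial map of higher degree}\label{app:multi}

We prove \eqref{eq:upper}. The use of Bessel tails follows \cite{BMS}, but here only the third component is screened. Fix distinct points $x_1,\dots,x_k\in\R^2\cong\mathbb C$. Let $U_i=\del_1\Gamma(\cdot-x_i)$ and $U=\sum U_i$, and define $\m$ by
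\[
\frac{m_3+\mathrm im_2}{1+m_1}=f:=aU-\sum_i\frac{a}{\bar x-\bar x_i}.
\]
For small $a$ this map is uniformly close to a conformal map of degree $k$, so it has degree $k$. Since $\Re f=a\Delta U$, and $f-aU$ is antiholomorphic away from the $x_i$,
\[
\cD-4\pi k+\cA=2a^2\int\frac{|\nabla U|^2+|\Delta U|^2}{(1+|f|^2)^2}\dd x .
\]
By dominated convergence and \eqref{eq:Gamma}, a pair $i<j$ contributes
\[
4a^2\int\nabla U_i\cdot\nabla U_j+\Delta U_i\Delta U_j\dd x+o(a^2)=8\pi a^2W(x_i-x_j)+o(a^2).
\]

For the diagonal terms we have $2\int|\nabla U_i|^2=\int K_0^2\dd x=\pi$. Near $x_i$, with $r=|x-x_i|$, we have $1+|f|^2=(1+a^2/r^2)(1+O(a))$. Split the remaining integral at a small radius $\rho$, and use $\int_\rho^\infty rK_1^2\dd r=\ln(2/\rho)-\gamma-\frac12+o(1)$ as $\rho\to0$. Letting first $a\to0$ and then $\rho\to0$ gives
\begin{align*}
2\int\frac{|\Delta U_i|^2}{(1+|f|^2)^2}\dd x
&=2\pi\int_0^\rho\frac{r^3\dd r}{(r^2+a^2)^2}+2\pi\int_\rho^\infty rK_1^2\dd r+o(1)\\
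&=2\pi\Bigl(\ln\frac2a-\gamma-1\Bigr)+o(1)=\frac{\pi\lambda}a+o(1).
\end{align*}

Finally, let $\h_i=\h((\cdot-x_i)/a)$. On a fixed small disk around $x_i$,
\[
|\m-\h_i|\lesssim a,\qquad|\nabla(\m-\h_i)|\lesssim a\bigl(|\nabla\h_i|+1+|\ln r|\bigr).
\]
The contribution of $\h_i$ to $\cH$ on this disk is $-2\pi a+O(a^3)$. Outside the disks, $\m$ contributes $O(a^2)$. Thus $\cH(\m)=-2\pi ka+O(a^2L)$. Altogether
\[
E(\m)=k\,(4\pi-\pi\lambda a+\pi a^2)+8\pi a^2\sum_{i<j}W(x_i-x_j)+o(a^2),
\]
and an optimal choice of the points gives \eqref{eq:upper}.

\begin{thebibliography}{99}

\bibitem{BLK} D.~Bachmann, M.~Lianeris, and S.~Komineas. Meron configurations in easy-plane chiral magnets. arXiv:2304.14314.

\bibitem{BM} G.~Bacho and C.~Melcher. Bubbling analysis of bimeron configurations. arXiv:2512.11400.

\bibitem{BRS} B.~Barton-Singer, C.~Ross, and B.~J. Schroers. Magnetic skyrmions at critical coupling. \emph{Comm. Math. Phys.} 375, 2020.

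\bibitem{BMS} A.~Bernand-Mantel, C.~B. Muratov, and T.~M. Simon. A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\S^2$. \emph{Arch. Ration. Mech. Anal.} 239, 2021.

\bibitem{BC} H.~Brezis and J.-M. Coron. Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.} 92, 1983.

\bibitem{DIL} B.~Deng, R.~Ignat, and X.~Lamy. The conformal limit for bimerons in easy-plane chiral magnets. arXiv:2506.11955.

\bibitem{DMSS} G.~Di~Fratta, C.~B. Muratov, T.~M. Simon, and V.~V. Slastikov. Uniqueness and radial symmetry of magnetic skyrmions. arXiv:2611.02141.

\bibitem{DT} W.~Ding and G.~Tian. Energy identity for a class of approximate harmonic maps from surfaces. \emph{Comm. Anal. Geom.} 3, 1995.

\bibitem{DM} L.~D\"oring and C.~Melcher. Compactness results for static and dynamic chiral skyrmions near the conformal limit. \emph{Calc. Var. Partial Differential Equations} 56, 2017.

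\bibitem{Duan} X.~Duan. Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy. arXiv:2610.39651.

\bibitem{Esteban} M.~J. Esteban. A direct variational approach to Skyrme's model for meson fields. \emph{Comm. Math. Phys.} 105, 1986.

\bibitem{IMRS} S.~Ibrahim, T.~Miura, C.~Rom\'an, and I.~Shimizu. Phase transition thresholds and chiral magnetic fields of general degree. arXiv:2512.24598.

\bibitem{Li} Xinye Li. Global minimality and local stability of chiral skyrmions. arXiv:2611.35580.

\bibitem{LiEtAl} X.~Li et al. Bimeron clusters in chiral antiferromagnets. arXiv:2002.04387.

\bibitem{LinYang} F.~Lin and Y.~Yang. Existence of energy minimizers as stable knotted solitons in the Faddeev model. \emph{Comm. Math. Phys.} 249, 2004.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1, 1984.

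\bibitem{MSS} N.~S. Manton, B.~J. Schroers, and M.~A. Singer. The interaction energy of well-separated Skyrme solitons. \emph{Comm. Math. Phys.} 245, 2004.

\bibitem{Melcher} C.~Melcher. Chiral skyrmions in the plane. \emph{Proc. R. Soc. A} 470, 2014.

\bibitem{Morrey} C.~B. Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. \emph{Amer. J. Math.} 80, 1958.

\bibitem{Moser} R.~Moser. \emph{Partial regularity for harmonic maps and related problems}. World Scientific, 2005.

\bibitem{MukaiLeonov} N.~Mukai and A.~O. Leonov. ``Polymerization'' of bimerons in quasi-two-dimensional chiral magnets with easy-plane anisotropy. \emph{Nanomaterials} 14, 504, 2024.

\bibitem{MuSiSl} C.~B. Muratov, T.~M. Simon, and V.~V. Slastikov. Existence of higher degree minimizers in the magnetic skyrmion problem. arXiv:2409.07205.

\bibitem{PSZ} B.~Piette, B.~J. Schroers, and W.~J. Zakrzewski. Multisolitons in a two-dimensional Skyrme model. \emph{Z. Phys. C} 65, 1995.

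\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18, 1983.

\end{thebibliography}
\end{document}
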